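\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Scaled $L^p$-operator algebras]{An elementary approach to scaled
$L^p$-operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
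\subjclass[2020]{47L10, 46H10, 46B04, 47A12}
\keywords{$L^p$-operator algebra, approximate identity, Kaplansky density,
$M$-ideal, real positive, state}

\begin{abstract}
Blecher and Phillips showed that for an approximately unital
$L^p$-operator algebra, being scaled is equivalent to being an $M$-ideal
in the multiplier unitization, and to each of three Kaplansky density
properties. We give a short proof which uses no ultrapowers and no
representation of the bidual. Each condition turns out to say that some
contractive approximate identity is close in norm to multiplication
operators by functions with values in $[0,1]$ (to positive contractions,
if $p=2$). This criterion also yields a subalgebra of $B(l^p)$ which has a
real positive contractive approximate identity and is not scaled.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S_Intro}

In their study of real positivity in Banach algebras, Blecher and
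Ozawa~\cite{BO} singled out two classes in which states behave much as
they do on $C^*$-algebras: the scaled algebras, and the smaller class of
$M$-approximately unital algebras. Blecher and Phillips~\cite{BP} proved
that among $L^p$-operator algebras there is no difference between the two,
and that Kaplansky density holds exactly for this class. Our purpose is to
give a simpler proof of their result, which is stated in full as
Theorem~\ref{T_Main} below.

The argument in~\cite{BP} takes place in the bidual. It draws on:
\begin{enumerate}
\item[(a)] Daws' representation of $B(L^p)^{**}$ on an
ultrapower~\cite{Daws}, and the stability of $L^p$ spaces under
ultrapowers;
\item[(b)] the description of the hermitian operators on that ultrapower,
derived from Lamperti's theorem on isometries;
\item[(c)] Pisier's factorization of $p$-completely bounded
maps~\cite{Pis}, which is used to identify the states;
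\item[(d)] Magajna's theorem on density of normal states~\cite{Mag};
\item[(e)] the density theorems of~\cite{BO}, one of which rests on
proximinality properties of $M$-ideals.
\end{enumerate}

None of these is needed here. We work with an approximate identity on the
$L^p$ space where the algebra acts. If the algebra is scaled, convex
combinations of the approximate identity have almost real numerical range.
A computation with two disjointly supported vectors shows that such
operators are almost multiplication operators. H\"older's inequality then
gives a single estimate, (\ref{E_Key}), from which both the $M$-ideal
property and Kaplansky density follow. Beyond textbook functional analysis
we quote one theorem, also used in~\cite{BP}: the range of a contractive
projection on an $L^p$ space is an $L^p$ space. It serves only to make the
representation nondegenerate.

Several of the tools have a history in $M$-ideal theory. The closest
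precedent we know is the paper of Kalton and Werner~\cite{KW} on
$M$-ideals in $B(L^p)$. They show that an almost hermitian operator on
$L^p$ is near a hermitian one \cite[Proposition~2.5]{KW}, using Alspach's
theorem on almost isometries. Lemma~\ref{L_Herm} is a version of this with
a direct proof. Approximate identities with almost real numerical range,
and inequalities like~(\ref{E_Key}), are familiar consequences of the
$M$-ideal property; see \cite[Chapter~V]{HWW} and their use in~\cite{KW}.
Here they are the means of proving that property. Other borrowed ideas are
credited where they occur.

Section~\ref{S_Back} contains the preliminary lemmas.
Section~\ref{S_Ex} tests our criterion on two examples, and is not needed
for the proof. The main estimate is in Section~\ref{S_M}. The equivalence
of the first four conditions of Theorem~\ref{T_Main} is proved in
Section~\ref{S_Scaled}, and the other three are treated in
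Section~\ref{S_Kap}.

It remains to fix terminology and state the theorem. Scalars are complex,
$1<p<\infty$, and $\frac1p+\frac1q=1$. The closed unit ball of $E$ is
$\Ball(E)$.

\begin{definition}
Let $B$ be a unital Banach algebra, with $\|1\|=1$. Its state space is
$S(B)=\{\ph\in B^*\colon \|\ph\|=\ph(1)=1\}$. An element $x$ is
\emph{hermitian} if every state is real at~$x$, and \emph{real positive}
if $\Re\ph(x)\ge0$ for every state~$\ph$. We write $\fr_B$ for the cone of
real positive elements. It contains
$\fF_B=\{x\in B\colon\|1-x\|\le1\}$.
\end{definition}

Recall that $x$ is hermitian if and only if $\|\exp(isx)\|=1$ for all
$s\in\R$, and real positive if and only if $\|\exp(-sx)\|\le1$ for all
$s\ge0$ \cite[Sections 3 and~5]{BD}.

\begin{definition}
An \emph{approximately unital $L^p$-operator algebra} is a nonzero Banach
algebra $A$ which is isometrically isomorphic to a closed subalgebra of
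some $B(L^p(X,\mu))$ and has a contractive approximate identity
(\emph{cai}). Its \emph{multiplier unitization} $A^1$ is $A$ if $A$ is
unital. Otherwise it is $A+\C1$ with
\[
\|a+\lambda1\|=\sup\{\|ac+\lambda c\|\colon c\in\Ball(A)\},
\]
and $\chi$ denotes the character $a+\lambda1\mapsto\lambda$. Put
$\fr_A=A\cap\fr_{A^1}$, $\fF_A=A\cap\fF_{A^1}$, and
\[
\Sigma=\{\ph|_A\colon\ph\in S(A^1)\},\qquad
S(A)=\{\ph\in\Sigma\colon\|\ph\|=1\},\qquad
Q(A)=[0,1]\cdot S(A).
\]
We call $A$ \emph{scaled} if $\Sigma\subseteq Q(A)$. We call it
\emph{$M$-approximately unital} if it is an $M$-ideal in $A^1$, that is,
if there is a projection $L$ of $(A^1)^*$ onto $A^\perp$ with
$\|\ph\|=\|L\ph\|+\|\ph-L\ph\|$ for all~$\ph$.
\end{definition}

The set $\Sigma$ is convex and weak* compact. If $A$ is nonunital then
$0=\chi|_A\in\Sigma$, so $Q(A)\subseteq\Sigma$, and being scaled means
that $\Sigma=Q(A)$, as in~\cite{BP}.

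Biduals carry the Arens product which is weak* continuous in the second
variable. (The two Arens products agree here by~\cite{Daws}, but we do not
use this.) Corollary~\ref{C_States} shows that $A^{**}$ has an identity
$e$ of norm one. The sets $\fr_{A^{**}}$ and
$\fF_{A^{**}}=e-\Ball(A^{**})$ are formed with respect to this identity.
The next statement collects Corollaries 6.3 and~6.4 and Proposition~7.1
of~\cite{BP}.

\begin{theorem}[Blecher and Phillips]\label{T_Main}
Let $1<p<\infty$. For an approximately unital $L^p$-operator algebra $A$,
the following are equivalent.
\begin{enumerate}
\item\label{sc} $A$ is scaled.
\item\label{mi} $A$ is $M$-approximately unital.
\item\label{he} $e$ is hermitian in $(A^1)^{**}$.
\item\label{cp} $Q(A)$ is weak* compact.
\item\label{dF} $\fF_A$ is weak* dense in $\fF_{A^{**}}$.
\item\label{dr} $\fr_A$ is weak* dense in $\fr_{A^{**}}$.
\item\label{db} $\fr_A\cap\Ball(A)$ is weak* dense in
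$\fr_{A^{**}}\cap\Ball(A^{**})$.
\end{enumerate}
\end{theorem}

\section{Background and general facts}\label{S_Back}

\subsection{Representations}\label{SS_Rep}

We begin with a standard reduction (see~\cite{GT}). Let
$A\subseteq B(L^p)$ have a cai $(e_t)$, and let $E$ be the closed span of
$AL^p$. By reflexivity, $(e_t)$ has a weak operator cluster point~$F$. It
is a contraction with range in $E$, and $Fa=aF=a$ for $a\in A$. Hence $F$
is a projection onto $E$, and restriction to $E$ is isometric on~$A$. By
the theorem of Ando and Tzafriri, the range of a contractive projection on
an $L^p$ space is isometrically isomorphic to an $L^p$ space (see
\cite{BL} or \cite[Section~17, Theorem~3]{Lac}; for $p=2$ this is
trivial). Also, every $L^p$ space is an $l^p$ sum of $L^p$ spaces of
finite measures: take a maximal family of sets of finite positive measure
with pairwise null intersections.

So \emph{from now on $A$ acts nondegenerately on $E=L^p(X,\mu)$, where $X$
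is a disjoint union of finite measure spaces $X_i$}. Every cai then tends
strongly to $1_E$, whence
\[
\|a+\lambda1_E\|\le\liminf_t\|ae_t+\lambda e_t\|
\le\|a+\lambda1\|_{A^1}\le\|a+\lambda1_E\|.
\]
Thus $A^1=A+\C1_E$ isometrically.

\subsection{States and the bidual}

The next lemma gives the Hahn--Banach smoothness found in
\cite[Section~4]{BP} directly from the uniform convexity of~$E$. Cho and
Johnson~\cite{CJ} make a related use of uniform convexity.

\begin{lemma}\label{L_UC}
Let $(e_t)$ be a cai for $A$, and let $\ph\in(A^1)^*$ satisfy
$\|\ph\|=\|\ph|_A\|$. Then $\ph(b(1-e_t))\to0$ uniformly for
$b\in\Ball(A^1)$.
\end{lemma}

\begin{proof}
Assume $\|\ph\|=1$, and let $\ep>0$. Choose $\delta>0$ such that
$\|\frac12(\xi+\eta)\|\le1-2\delta$ whenever $\xi,\eta\in\Ball(E)$ and
$\|\xi-\eta\|\ge\ep$. Then
\[
\|\tfrac12(\xi+\eta)\|+\delta\|\xi-\eta\|\le1+\delta\ep
\qquad(\xi,\eta\in\Ball(E)).
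\]
Taking $\eta=e_t\xi$ gives
\[
\|\tfrac12a(1+e_t)+\delta b(1-e_t)\|\le1+\delta\ep
\qquad(a,b\in\Ball(A^1)).
\]
Fix $a\in\Ball(A)$ with $\Re\ph(a)>1-\delta\ep$. For large $t$ we have
$\Re\ph(\frac12a(1+e_t))>1-\delta\ep$, and so
$\Re\ph(b(1-e_t))\le2\ep$ for every $b\in\Ball(A^1)$. Multiplying $b$ by
scalars of modulus one gives the same bound for the absolute value.
\end{proof}

\begin{corollary}\label{C_States}
The algebra $A^{**}$ has an identity $e$ of norm one, every cai tends
weak* to $e$, and
\begin{equation}\label{E_States}
S(A)=\{\ph\in\Ball(A^*)\colon\ph(e)=1\}.
\end{equation}
In particular $S(A)$ and $Q(A)$ are convex. Moreover
$\fF_A\subseteq\fF_{A^{**}}$ and $\fr_A\subseteq\fr_{A^{**}}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L_UC} to a norm preserving extension $\tilde\ph$ of
$\ph\in A^*$. With $b=1$ it gives $\ph(e_t)\to\tilde\ph(1)$. So $(e_t)$
has a weak* limit $e\in\Ball(A^{**})$, and $\ph(e)=1$ if $\ph\in S(A)$.
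With $b\in\Ball(A)$ it gives $\ph(\,\cdot\,e_t)\to\ph$ in norm. So
$xe_t\to x$ weak* for $x\in A^{**}$, that is, $xe=x$. Also $ea=a$ for
$a\in A$, and hence $ex=x$ by weak* continuity.

Now $y\mapsto ye$ is a unital contraction $A^1\to A^{**}$ which fixes~$A$.
This gives the remaining inclusion in~(\ref{E_States}) and the last
assertion.
\end{proof}

We will twice pass from $A^{**}$ to $A$ by the following standard minimax
argument.

\begin{lemma}\label{L_Sep}
Let $x\in A^{**}$ be in the weak* closure of a convex set $C\subseteq A$,
let $K\subseteq A^*$ be nonempty, convex and weak* compact, and let
$r\in\R$. If $\Re\ph(x)<r$ for all $\ph\in K$, then there is $c\in C$ with
$\Re\ph(c)<r$ for all $\ph\in K$.
\end{lemma}

\begin{proof}
Otherwise the functions $\ph\mapsto\Re\ph(c)$, for $c\in C$, form a convex
set of continuous real functions on $K$ which misses the open convex set
$\{g\colon\max g<r\}$. A separating functional is bounded above on the
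latter set, so may be taken to be a probability measure. Its barycenter
$\ph\in K$ satisfies $\Re\ph\ge r$ on $C$, hence at $x$, a contradiction.
\end{proof}

\subsection{Almost hermitian operators}

Pair $L^p$ with $L^q$ by $\langle\xi,\zeta\rangle=\int\xi\zeta\,d\mu$. Put
$J\xi=\overline{\xi}\,|\xi|^{p-2}$, with value $0$ where $\xi=0$. For
$T\in B(E)$ set
\[
\nu(T)=\sup\{|\Im\langle T\xi,J\xi\rangle|\colon\|\xi\|=1\}.
\]
Thus $|\Im\langle T\xi,J\xi\rangle|\le\nu(T)\|\xi\|^p$ for all $\xi\in E$.

\begin{definition}
If $p\ne2$, let $\cP\subseteq B(E)$ consist of the multiplication
operators by measurable functions $X\to[0,1]$. If $p=2$, let $\cP$ consist
of the selfadjoint operators $h$ with $0\le h\le1$. A cai $(e_t)$ is
\emph{asymptotically positive} if $\dist(e_t,\cP)\to0$.
\end{definition}

\begin{lemma}\label{L_Herm}
There is a constant $C_p$ such that $\dist(T^2,\cP)\le C_p\,\nu(T)$ for
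every contraction $T\in B(E)$.
\end{lemma}

Both halves of the proof use classical ideas. Testing on disjoint vectors
is the method of Lumer~\cite{Lum} and Tam~\cite{Tam} for hermitian
operators; compare also the work on essentially hermitian operators in
\cite{AW,ALW}. The averaging is the usual way of estimating the distance
to the commutant of an abelian algebra, as in~\cite{JP}.

\begin{proof}[Proof of Lemma~{\rm\ref{L_Herm}}]
Write $\nu=\nu(T)$. Since $\|T^2-f^2\|\le2\|T-f\|$ for a contraction $f$,
it is enough to find a contraction $f$ with $f^2\in\cP$ and with $\|T-f\|$
at most a constant times~$\nu$. If $p=2$, take $f=\frac12(T+T^*)$. Assume
$p\ne2$.

Let $\xi,\eta$ be disjointly supported unit vectors, and put
$\alpha=\langle T\eta,J\xi\rangle$ and $\beta=\langle T\xi,J\eta\rangle$.
If $|z|=r>0$ then $J(\xi+z\eta)=J\xi+r^{p-2}\overline zJ\eta$, so
\[
\langle T(\xi+z\eta),J(\xi+z\eta)\rangle
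=\langle T\xi,J\xi\rangle+r^p\langle T\eta,J\eta\rangle
+z\alpha+r^{p-2}\overline z\beta .
\]
Taking imaginary parts gives
$|\Im(z(\alpha-r^{p-2}\overline\beta))|\le2(1+r^p)\nu$. The argument of
$z$ is arbitrary, so the choices $r=1$ and $r=2$ yield
\[
|\alpha-\overline\beta|\le4\nu\qquad\text{and}\qquad
|\alpha-2^{p-2}\overline\beta|\le(1+2^p)\nu .
\]
Hence $|\beta|\le c\nu$, where $c=(5+2^p)/|2^{p-2}-1|$. For measurable
$Y\subseteq X$, the map $J$ takes the unit sphere of $L^p(Y)$ onto that of
$L^q(Y)$. Therefore $\|PT(1-P)\|\le c\nu$ whenever $P$ is multiplication
by an indicator function. With $u=2P-1$ we get
\[
\|T-uTu\|=2\|PT(1-P)+(1-P)TP\|\le4c\nu .
\]

These operators $u$ form an abelian group of isometries. It acts by
conjugation on the weak operator closed convex hull of the operators
$uTu$, which is compact since $E$ is reflexive. The Markov--Kakutani
theorem gives a fixed point $D$ in this hull. Then $D$ commutes with every
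$P$, and
\[
\|D\|\le1,\qquad\|T-D\|\le4c\nu,\qquad\nu(D)\le\nu,
\]
the last because $J(u\xi)=uJ\xi$. Define $g$ on $X$ by
$g|_{X_i}=D1_{X_i}$. For measurable $Y\subseteq X_i$ we have $D1_Y=g1_Y$,
so $\int_Yg\,d\mu=\langle D1_Y,J1_Y\rangle$. It follows that $|g|\le1$ and
$|\Im g|\le\nu$ almost everywhere. The functions $1_Y$ span a dense
subspace, so $D$ is multiplication by~$g$. Let $f$ be multiplication by
$\Re g$. Then $f^2\in\cP$ and $\|T-f\|\le(4c+1)\nu$.
\end{proof}

\section{Examples}\label{S_Ex}

In this section $p\ne2$.

\begin{example}\label{X_K}
The algebra $\K(E)$ of compact operators has a cai of finite rank
conditional expectations. If $\mu$ is purely atomic, the finite rank
coordinate projections form a cai lying in~$\cP$.

Otherwise there is an atomless set $Y$ of finite positive measure, and a
weakly null (Rademacher) sequence $(\rho_n)$ with $|\rho_n|=1_Y$. For
$a\in\K(E)$ and $h\in\cP$ we have $\|a\rho_n\|\to0$ and
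$\|h\rho_n\|=\|h1_Y\|$. So $\|h1_Y\|\le\|a-h\|\,\|1_Y\|$, and hence
$\|a1_Y\|\le2\dist(a,\cP)\|1_Y\|$. Since every cai tends strongly to $1$,
none is asymptotically positive.
\end{example}

\begin{example}\label{X_Block}
Let $w\in B(l^p_2)$ be the idempotent with all four entries equal to
$\frac12$, as in \cite[Example~3.2]{BP}. Then $1-2w$ is an isometry, and
$\|w\|=1$. View $l^p$ as the $l^p$ sum of a sequence of copies of $l^p_2$.
Let $A$ consist of the block diagonal operators $(x_1,x_2,\ldots)$ for
which $x_n$ converges to a scalar multiple of~$w$. This is a nondegenerate
closed subalgebra of $B(l^p)$. The elements
\[
e_N=(1,\ldots,1,w,w,\ldots),
\]
with $N$ identity blocks, form a cai. It is real positive, since
$\|1-2e_N\|=1$.

Let $(a_t)$ be any cai, and let $\lambda_tw$ be the limit of the blocks
of~$a_t$. Multiplying by $(w,w,\ldots)$ shows that $\lambda_t\to1$. The
off-diagonal entries give $\dist(a_t,\cP)\ge|\lambda_t|/2$. So $A$ has no
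asymptotically positive cai.
\end{example}

\section{$M$-ideals}\label{S_M}

\begin{lemma}\label{L_Key}
Suppose that $A$ is nonunital and $(e_t)$ is an asymptotically positive
cai. Then for $y\in A^1$ and $\gamma\in\C$,
\begin{equation}\label{E_Key}
\limsup_t\|y+\gamma(1-e_t)\|\le\max\big(\|y\|,\,|\chi(y)+\gamma|\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $y=a+\lambda1$ with $a\in A$, and let $M$ be the right hand side
of~(\ref{E_Key}). For $h\in\cP$ put $k=1-h$ and
\[
y_h=h^{1/q}\,y\,h^{1/p}+(\lambda+\gamma)k
   =h^{1/q}\,a\,h^{1/p}+\lambda1+\gamma(1-h).
\]
For $\xi\in L^p$ we have
$\|h^{1/p}\xi\|_p^p+\|k^{1/p}\xi\|_p^p=\|\xi\|_p^p$, and likewise with $q$
in place of $p$ for $\zeta\in L^q$. By H\"older's inequality,
\[
|\langle y_h\xi,\zeta\rangle|
\le M\big(\|h^{1/p}\xi\|_p\|h^{1/q}\zeta\|_q
        +\|k^{1/p}\xi\|_p\|k^{1/q}\zeta\|_q\big)
\le M\|\xi\|_p\|\zeta\|_q .
\]
(If $p=2$, use the inner product here.) Thus $\|y_h\|\le M$.

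For $0<s<1$ we have $0\le1-\tau^s\le1-\tau$ on $[0,1]$, so $1-h^s$ is the
product of $1-h$ and a contraction commuting with it. Consequently
\[
\|y+\gamma(1-e_t)-y_h\|\le\|(1-h)a\|+\|a(1-h)\|+|\gamma|\,\|e_t-h\|.
\]
Take $h=h_t\in\cP$ with $\|e_t-h_t\|\to0$. Then the right hand side tends
to zero.
\end{proof}

\begin{proposition}\label{P_M}
If $A$ is nonunital and has an asymptotically positive cai, then $A$ is an
$M$-ideal in $A^1$, and $e$ is hermitian in $(A^1)^{**}$.
\end{proposition}

\begin{proof}
We have $(A^1)^{**}=A^{**}+\C(1-e)$, and we claim that
\[
\|x+\gamma(1-e)\|=\max(\|x\|,|\gamma|)\qquad(x\in A^{**},\ \gamma\in\C).
\]
For $x\in A$, the inequality $\le$ follows from~(\ref{E_Key}) and weak*
lower semicontinuity of the norm. Goldstine's theorem extends it to
$x\in A^{**}$. For the reverse inequality, multiply by $e$ to recover $x$,
and apply $\chi$ to recover~$\gamma$.

By the claim, $\|\ph\|=\|\ph|_A\|+|\ph(1-e)|$ for $\ph\in(A^1)^*$. The
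formula $L\ph=\ph(1-e)\chi$ defines a projection onto $A^\perp=\C\chi$.
Since $\ph-L\ph$ extends $\ph|_A$ and vanishes at $1-e$, we get
$\|\ph\|=\|\ph-L\ph\|+\|L\ph\|$. The claim also shows that
$\exp(ise)=\exp(is)e+(1-e)$ has norm one for $s\in\R$.
\end{proof}

\section{Scaled algebras}\label{S_Scaled}

\begin{theorem}\label{T_Scaled}
Each of conditions {\rm(\ref{sc})--(\ref{cp})} of
Theorem~{\rm\ref{T_Main}} holds if and only if $A$ has an asymptotically
positive cai.
\end{theorem}

\begin{proof}
If $A$ is unital, all five statements are true. Suppose that $A$ is
nonunital. By Proposition~\ref{P_M}, an asymptotically positive cai gives
(\ref{mi}) and~(\ref{he}).

That (\ref{mi}) implies~(\ref{sc}) is a general fact from
\cite[Proposition~6.2]{BO}; here is the argument. Given $\ph\in S(A^1)$,
write $L\ph=\lambda\chi$ and $\psi=\ph-L\ph$. Then
$\psi(1)+\lambda=1=\|\psi\|+|\lambda|$, so $\psi(1)=\|\psi\|\le1$. The
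extensions of $\psi|_A$ to $A^1$ are the functionals $\psi+\gamma\chi$, of
norm $\|\psi\|+|\gamma|$. So $\|\psi|_A\|=\|\psi\|$ by the Hahn--Banach
theorem, and $\ph|_A=\psi|_A\in Q(A)$.

Next, (\ref{sc}) implies~(\ref{cp}), because $\Sigma$ is weak* compact.

Finally, assume either (\ref{he}) or~(\ref{cp}). Let $K$ be the weak*
closure of $Q(A)$. It is compact and convex, and contains~$0$. Every
$\ph\in K$ is real at~$e$. In case~(\ref{he}) this is because
$K\subseteq\Sigma$, and in case~(\ref{cp}) it follows from $K=Q(A)$
and~(\ref{E_States}). Let $(e_t)$ be any cai. For each $t$ and each
$n\ge1$, apply Lemma~\ref{L_Sep} with $x=e$, the compact convex set
$i(K-K)$, and $r=1/n$. We obtain $v_{t,n}$ in the convex hull of
$\{e_s\colon s\ge t\}$ such that
\[
|\Im\ph(v_{t,n})|<1/n\qquad(\ph\in K).
\]
For a unit vector $\xi$, the functional
$a\mapsto\langle a\xi,J\xi\rangle$ lies in $S(A)$ by~(\ref{E_States}),
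since $e_t\xi\to\xi$. Hence $\nu(v_{t,n})\le1/n$. With the product order,
$(v_{t,n})$ is a cai, and so is $(v_{t,n}^2)$. The latter is
asymptotically positive by Lemma~\ref{L_Herm}.
\end{proof}

The examples of Section~\ref{S_Ex} now give the following. The first
assertion is obtained in~\cite{BP} from a theorem of Lima on $M$-ideals of
compact operators.

\begin{corollary}\label{C_Ex}
Let $p\ne2$. Then $\K(L^p(X,\mu))$ is scaled exactly when $\mu$ is purely
atomic. The algebra of Example~{\rm\ref{X_Block}} is not scaled.
\end{corollary}

\section{Kaplansky density}\label{S_Kap}

Membership in $\fF_A$ requires an exact norm bound, while (\ref{E_Key}) is
asymptotic. A geometric series bridges the gap, much as in Bishop's
construction of peak functions. The other implications below are short
versions of arguments in \cite[Section~6]{BO} and
\cite[Proposition~7.1]{BP}.

\begin{theorem}\label{T_Kap}
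Each of conditions {\rm(\ref{dF})--(\ref{db})} of
Theorem~{\rm\ref{T_Main}} holds if and only if $A$ is scaled.
\end{theorem}

\begin{proof}
(\ref{sc})$\Rightarrow$(\ref{dF}). By Goldstine's theorem it suffices to
show that $e-a$ is in the weak* closure of $\fF_A$ whenever $a\in A$ and
$\|a\|<1$. This is clear if $A$ is unital. Otherwise take an
asymptotically positive cai $(e_t)$ from Theorem~\ref{T_Scaled}, and fix
an index~$t$. Starting with $y_0=a$, choose $t_1,t_2,\ldots\ge t$
successively so that
\[
y_n=y_{n-1}+2^{-n}(1-e_{t_n})\qquad\text{satisfies}\qquad\|y_n\|<1 .
\]
This is possible by~(\ref{E_Key}), since $\|y_{n-1}\|<1$ and
$\chi(y_{n-1})+2^{-n}=1-2^{-n}$. Put $v_t=\sum_n2^{-n}e_{t_n}\in A$. Then
$y_n\to1-(v_t-a)$, so $v_t-a\in\fF_A$. Since every $t_n\ge t$, the net
$(v_t)$ tends weak* to~$e$.

(\ref{dF})$\Rightarrow$(\ref{dr}). Let $x\in\fr_{A^{**}}$ and $s>0$. With
the exponential taken in $A^{**}$, we have $e-\exp(-sx)\in\fF_{A^{**}}$.
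So $s^{-1}(e-\exp(-sx))$ is in the weak* closure of
$s^{-1}\fF_A\subseteq\fr_A$. It tends to $x$ as $s\to0$.

(\ref{dr})$\Rightarrow$(\ref{db}). It is enough to approximate
$x\in\fr_{A^{**}}$ with $\|x\|<1$. Let $U$ be a convex weak* open
neighborhood of~$x$. Lemma~\ref{L_Sep}, with $C=\fr_A\cap U$,
$K=\Ball(A^*)$ and $r=1$, gives a contraction in $\fr_A\cap U$.

(\ref{db})$\Rightarrow$(\ref{sc}). Let $\ph\in\Sigma$, so that
$\Re\ph\ge0$ on~$\fr_A$. For $x\in\Ball(A^{**})$, the element
$\frac12(e-x)$ is a real positive contraction in $A^{**}$. Hence
$\Re\ph(x)\le\Re\ph(e)$ by~(\ref{db}). This forces $\ph(e)=\|\ph\|$, so
$\ph\in Q(A)$ by~(\ref{E_States}).
\end{proof}

Theorem~\ref{T_Main} is now proved. The last paragraph shows, more
generally, that in a scaled algebra any $\ph\in A^*$ with $\Re\ph\ge0$ on
$\fr_A$ is a nonnegative multiple of a state. So the theorem also holds
with the definition of scaled used in~\cite{BO}.

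We close with the questions listed at the end of \cite[Section~7]{BP}. The
second asks whether all approximately unital subalgebras of $B(l^p)$ are
scaled. The fourth asks, among other things, whether $A$ must be scaled if
it has a real positive cai, or if it is bi-approximately unital, meaning
that $\|1-e\|\le1$. The algebra of Example~\ref{X_Block} has both
properties, since $\|1-e_N\|\le1$ for all~$N$. By Corollary~\ref{C_Ex},
these three questions have negative answers for every
$p\in(1,\infty)\setminus\{2\}$. We do not address the others.

\begin{thebibliography}{99}

\bibitem{ALW} G.~D. Allen, D.~A. Legg, and J.~D. Ward,
\emph{Essentially Hermitian operators in $B(L_p)$},
Proc. Amer. Math. Soc. \textbf{80} (1980), 71--77.

\bibitem{AW} G.~D. Allen and J.~D. Ward,
\emph{Hermitian liftings in $B(\ell_p)$},
J. Operator Theory \textbf{1} (1979), 27--36.

\bibitem{BL} S.~J. Bernau and H.~E. Lacey,
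\emph{The range of a contractive projection on an $L_p$-space},
Pacific J. Math. \textbf{53} (1974), 21--41.

\bibitem{BO} D.~P. Blecher and N. Ozawa,
\emph{Real positivity and approximate identities in Banach algebras},
Pacific J. Math. \textbf{277} (2015), 1--59.

\bibitem{BP} D.~P. Blecher and N.~C. Phillips,
\emph{$L^p$-operator algebras with approximate identities, I},
Pacific J. Math. \textbf{303} (2019), 401--457.
Results and questions are cited as in arXiv:1802.04424.

\bibitem{BD} F.~F. Bonsall and J. Duncan,
\emph{Numerical ranges of operators on normed spaces and of elements of
normed algebras}, Cambridge University Press, 1971.

\bibitem{CJ} C.-M. Cho and W.~B. Johnson,
\emph{$M$-ideals and ideals in $L(X)$},
J. Operator Theory \textbf{16} (1986), 245--260.

\bibitem{Daws} M. Daws,
\emph{Arens regularity of the algebra of operators on a Banach space},
Bull. London Math. Soc. \textbf{36} (2004), 493--503.

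\bibitem{GT} E. Gardella and H. Thiel,
\emph{Extending representations of Banach algebras to their biduals},
Math. Z. \textbf{294} (2020), 1341--1354.

\bibitem{HWW} P. Harmand, D. Werner, and W. Werner,
\emph{$M$-ideals in Banach spaces and Banach algebras},
Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{JP} B.~E. Johnson and S.~K. Parrott,
\emph{Operators commuting with a von Neumann algebra modulo the set of
compact operators}, J. Funct. Anal. \textbf{11} (1972), 39--61.

\bibitem{KW} N.~J. Kalton and D. Werner,
\emph{The $M$-ideal structure of some algebras of bounded linear
operators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{125} (1995),
493--500; arXiv:math/9308206.

\bibitem{Lac} H.~E. Lacey,
\emph{The isometric theory of classical Banach spaces}, Springer, 1974.

\bibitem{Lum} G. Lumer,
\emph{On the isometries of reflexive Orlicz spaces},
Ann. Inst. Fourier (Grenoble) \textbf{13} (1963), 99--109.

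\bibitem{Mag} B. Magajna,
\emph{Weak* continuous states on Banach algebras},
J. Math. Anal. Appl. \textbf{350} (2009), 252--255.

\bibitem{Pis} G. Pisier,
\emph{Completely bounded maps between sets of Banach space operators},
Indiana Univ. Math. J. \textbf{39} (1990), 249--277.

\bibitem{Tam} K.~W. Tam,
\emph{Isometries of certain function spaces},
Pacific J. Math. \textbf{31} (1969), 233--246.

\end{thebibliography}

\end{document}
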